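\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\merto}{\dashrightarrow}
\newcommand{\Yhat}{\widehat{Y}}
\newcommand{\Khat}{\widehat{K}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Meromorphic approximation by Euler's method]{Meromorphic approximation of\\ holomorphic maps by Euler's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

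\begin{abstract}
We give a short proof of the theorem of Kusakabe and Miyazaki on meromorphic approximation, with parameters and interpolation, of maps from Stein spaces to algebraically elliptic projective manifolds. After adjoining finitely many meromorphic functions as new variables, it suffices to approximate a holomorphic map by maps which are polynomial in these variables. We write the map as the solution of a differential equation and apply Euler's method, with a spray as the step. The resulting formula also gives the homotopy and the interpolation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and notation}
The Oka--Weil theorem has meromorphic versions on compact sets which need not be holomorphically convex. Hirschowitz \cite{Hi71} proved one for convexity with respect to hypersurfaces, and Abe \cite{Ab09} for convexity with respect to a semigroup of line bundles. Kusakabe and Miyazaki \cite{KM26} recently passed from functions to families of maps into algebraically elliptic projective manifolds. The purpose of this note is to simplify the proof of their theorem.

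Complex spaces are reduced and second countable throughout. A \emph{holomorphic family} on $P\times X$ is a continuous map which is holomorphic on the complex space $X$ for each value of the parameter $p\in P$. The symbol $\Op K$ stands for some open set containing $K$, and $\PP^N$ carries the Fubini--Study distance. If $\sigma$ is a holomorphic section of a line bundle on $X$, we put $X_\sigma:=X\setminus\{\sigma=0\}$. The remaining terms are recalled in Sections~\ref{sec:prelim} and~\ref{sec:sprays}.

\subsection{Main theorem}

\begin{theorem}[{\cite[Theorem 1.1]{KM26}}]\label{thm:main}
Suppose that the smooth projective variety $Y\subset\PP^N$ is algebraically elliptic. Fix a Stein space $X$, a closed analytic subvariety $X_0\subset X$, a submonoid $G\subset\Pic(X)$, a $G$-convex compact set $K\subset X$ and a finite CW pair $(P,P_0)$. Let $f_0\colon P\times X\to Y$ be continuous, and assume that it restricts to holomorphic families on $P_0\times X$, on $P\times X_0$ and on $P\times U$, where $U\supset K$ is open.

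Then some $L\in G$ has a holomorphic section $\sigma$, zero-free on $K$ and not identically zero on any irreducible component of $X$ or $X_0$, for which the following holds. Given $\epsilon>0$, one can find a continuous family of meromorphic maps $F=[\widetilde F]\colon P\times X\merto Y$, with $\widetilde F$ zero-free on $P\times X_\sigma$, and a homotopy $f_t\colon P\times X_\sigma\to Y$ from $f_0$ to $f_1=F$, such that for $0\le t\le1$:
\begin{enumerate}[(i)]
\item every $f_t(p,\cdot)$ is holomorphic near $K$, and $\sup_{P\times K}\dist(f_t,f_0)<\epsilon$,
\item $f_t(p,x)=f_0(p,x)$ whenever $p\in P_0$ or $x\in X_0$.
\end{enumerate}
Suppose further that $X$ and $X_0$ are smooth and that $f_0$ is a holomorphic family on $P\times\Op X_0$. For any given $\ell\ge1$, one can then also arrange that
\begin{enumerate}[(i),start=3]
\item every $F(p,\cdot)$ agrees with $f_0(p,\cdot)$ to order $\ell$ along $X_0\cap X_\sigma$.
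\end{enumerate}
\end{theorem}

The condition on $\sigma$ makes $X_\sigma$ dense in $X$ and $X_0\cap X_\sigma$ dense in $X_0$. Thus (ii) identifies the meromorphic maps $F(p,\cdot)$ and $f_0(p,\cdot)$ for $p\in P_0$. The other theorems of \cite{KM26}, on homotopies to a given meromorphic map and on rational sprays, are neither used nor reproved here.

\subsection{The method and earlier work}
The proof in \cite{KM26} follows the scheme of Gromov \cite{Gr89} and Forstneri\v c \cite[Theorem 3.1]{F06}. A homotopy is lifted near a compact set to an iterated spray bundle, and the lift is approximated. This requires a meromorphic Oka--Weil theorem for families of bundles with interpolation, which rests on Abe's lemmas and on Bungart's Oka principle for Banach Lie groups. The lifting uses Stein neighborhoods of graphs and a parametric inverse function theorem, and the final homotopy is assembled with cut-off functions.

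We avoid all of these steps by keeping the data global. Lemma~\ref{lem:variables} maps $K$ into a holomorphically convex subset of $X\times\C^\mu$, so the Oka principle replaces $f_0$ by a map $\Phi(p,x,z)$ which is entire in $z\in\C^\mu$. We then lift only the \emph{velocity} of the path $t\mapsto\Phi(p,x,tz)$ to the spray bundle (Lemma~\ref{lem:velocity}). This is a linear problem, and its solution is again entire in $z$. We replace the solution by a Taylor polynomial and integrate by Euler's method (Proposition~\ref{prop:euler}). Varying the starting time of Euler's method gives the homotopy. Apart from standard facts of Stein theory and projective geometry, the only input is the parametric Oka principle, used once for $Y$ and once for a bundle of affine spaces.

Several ingredients are borrowed. Turning functions into new variables is Oka's device \cite{Ok36}. Lifting the spray to the cone and clearing denominators are ideas from \cite{KM26}, and Lemma~\ref{lem:cone} is a weak form of \cite[Proposition 3.5(c)]{KM26}. The Picard group argument in its proof also appears in \cite{KZ24}. Approximating a flow by Euler-type products of global maps is familiar from Anders\'en--Lempert theory \cite{AL92,FR93}.

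\section{Preliminaries}\label{sec:prelim}

\subsection{Families and jets}
Two holomorphic maps into a manifold \emph{agree to order $\ell$ along $X_0$} if they coincide on $X_0$ and their difference in local coordinates has components in $\cI_{X_0}^\ell$. Here $\cI_{X_0}$ is the ideal sheaf of $X_0$.

Locally uniform limits of holomorphic functions on a reduced complex space are holomorphic. Hence integration over a compact parameter interval preserves holomorphic families. By Cauchy's formula, so does differentiation in $z$ on $P\times X\times\C^\mu$.

\begin{definition}[\cite{KM26}]
A \emph{continuous family of meromorphic maps} $[\widetilde F]\colon P\times X\merto Y\subset\PP^N$ is given by a line bundle on $P\times X$ whose transition functions are holomorphic families, together with an $(N+1)$-tuple $\widetilde F$ of its sections, continuous in $(p,x)$ and holomorphic in $x$. One requires that $[\widetilde F]\in Y$ off the zeros of $\widetilde F$, and that no $\widetilde F(p,\cdot)$ be identically zero on an irreducible component of $X$.
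\end{definition}

\subsection{The Oka principle}
We quote \cite[Theorem 4.2]{F10a}, including properties $(\alpha)$--$(\gamma)$ listed in its proof, for two kinds of elliptic submersions. See also \cite[Corollary 1.2]{F10b}, and \cite[Theorem 1.4]{FP01} for the jets. A manifold is elliptic if it has a dominating holomorphic spray.

\begin{theorem}\label{thm:oka}
Let $Z\to B$ be either the map from an elliptic manifold to a point, or a holomorphic bundle of affine spaces over a complex manifold. Let $S$ be a Stein space, $S_0\subset S$ a closed analytic subvariety, $C\subset S$ a compact $\cO(S)$-convex set, and $(P,P_0)$ a finite CW pair. Let $\Phi_0\colon P\times S\to Z$ be a continuous map whose projection to $B$ is a holomorphic family. Assume that $\Phi_0$ restricts to holomorphic families on $P_0\times S$, $P\times S_0$ and $P\times\Op C$.

Then there is a homotopy $\Phi_t$ of maps with the same projection to $B$, fixed on $(P_0\times S)\cup(P\times S_0)$, such that $\Phi_1$ is a holomorphic family. The maps $\Phi_t(p,\cdot)$ are holomorphic near $C$, and $\Phi_t$ can be kept as close to $\Phi_0$ on $P\times C$ as desired, uniformly in $t$. If $S$ is smooth and $\Phi_0$ is also a holomorphic family on $P\times\Op S_0$, then all $\Phi_1(p,\cdot)$ can be made to agree with $\Phi_0(p,\cdot)$ to a prescribed order along $S_0$.
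\end{theorem}

\subsection{Adding variables}
\begin{definition}[Abe \cite{Ab09}]
A compact set $K\subset X$ is \emph{$G$-convex} if for every $a\in X\setminus K$ some line bundle in $G$ has a holomorphic section which vanishes at $a$ and nowhere on $K$.
\end{definition}

\begin{lemma}\label{lem:variables}
Let $X$, $X_0$, $G$, $K$, $U$ be as in Theorem~\ref{thm:main}. There are holomorphic sections $\sigma_j,\tau_j$ of line bundles $L_j\in G$ $(1\le j\le\mu)$ and a compact holomorphically convex set $C\subset X\times\C^\mu$ such that:
\begin{enumerate}[(a)]
\item $\sigma:=\sigma_1\cdots\sigma_\mu$ is zero-free on $K$ and not identically zero on any irreducible component of $X$ or $X_0$,
\item the map $\gamma(x):=\bigl(x,(\tau_1/\sigma_1)(x),\dots,(\tau_\mu/\sigma_\mu)(x)\bigr)$ on $X_\sigma$ satisfies $\gamma(K)\subset C\subset U\times\C^\mu$.
\end{enumerate}
The case $\mu=0$, $\sigma=1$ is allowed.
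\end{lemma}

\begin{proof}
Pick a point in each irreducible component of $X$ and of $X_0$. The components form locally finite families, so these points form a countable closed discrete set $D$. Let $\Khat$ be the $\cO(X)$-convex hull of $K$.

For $a\in\Khat\setminus U$, take a section $\sigma_a$ of some $L_a\in G$ which vanishes at $a$ and nowhere on $K$. By Cartan's Theorem B, $L_a$ has a section $\tau_a$ without zeros on $D\cup\{a\}$. After scaling $\tau_a$,
\[
|\tau_a|<|\sigma_a|\ \text{ on }K,\qquad |\sigma_a|<|\tau_a|\ \text{ at }a.
\]
Both inequalities survive if $\sigma_a$ is replaced by $\sigma_a+c\tau_a$ with $c\in\C$ small. Avoiding countably many values of $c$, we make $\sigma_a$ zero-free on $D$. Finitely many of the open sets $\{|\sigma_a|<|\tau_a|\}$ cover $\Khat\setminus U$. Number the corresponding sections from $1$ to $\mu$. Then (a) holds. Put
\[
C:=\{(x,z)\in\Khat\times\C^\mu:\ |z_j|\le1\text{ and }\sigma_j(x)z_j=\tau_j(x)\text{ for all }j\}.
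\]
This set contains $\gamma(K)$. On it $|\tau_j(x)|\le|\sigma_j(x)|$ for all $j$, which forces $x\in U$. Finally, $C$ is the intersection of a compact holomorphically convex set with a closed analytic subset of the Stein space $X\times\C^\mu$. The latter is the common zero set of global holomorphic functions, so $C$ is holomorphically convex.
\end{proof}

\section{Sprays and differential equations}\label{sec:sprays}

\subsection{The spray on the cone}
Algebraic ellipticity of $Y$ means that there are an algebraic vector bundle $q\colon E\to Y$ and a morphism $s\colon E\to Y$ such that $s(0_y)=y$ and $\beta_y:=ds_{0_y}|_{E_y}\colon E_y\to T_yY$ is onto for all $y$. By Serre's theorem \cite[n$^\circ$\,66]{Se55}, $E$ is a quotient of some $\cO_Y(-m)^{\oplus r}$. Composing $s$ with the quotient map, we assume that $E=\cO_Y(-m)^{\oplus r}$.

Let $\Yhat:=\{w\in\C^{N+1}\setminus\{0\}:[w]\in Y\}$, with projection $\pi\colon\Yhat\to Y$. Since $\cO_Y(-1)_{[w]}=\C w$, each point of $E_{[w]}$ can be written uniquely as $\zeta\cdot w^{\otimes m}$ with $\zeta\in\C^r$.

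\begin{lemma}\label{lem:cone}
There is a morphism $R\colon\Yhat\times\C^r\to\Yhat$ such that, for $\lambda\in\C^*$,
\[
R(w,0)=w,\qquad R(\lambda w,\lambda^{-m}\zeta)=\lambda R(w,\zeta),\qquad [R(w,\zeta)]=s(\zeta\cdot w^{\otimes m}).
\]
\end{lemma}

\begin{proof}
Since $Y$ is smooth, $q^*\colon\Pic(Y)\to\Pic(E)$ is bijective \cite[Theorem 5]{Ma75}. Its inverse is restriction to the zero section, where $q$ and $s$ coincide. Hence there is an algebraic isomorphism $\iota\colon q^*\cO_Y(-1)\to s^*\cO_Y(-1)$. On the zero section it is multiplication by a constant, which we normalize to $1$. For $e\in E$ it gives a linear isomorphism $\iota_e$ from the line $q(e)\subset\C^{N+1}$ to the line $s(e)$. Put $R(w,\zeta):=\iota_e(w)$ with $e=\zeta\cdot w^{\otimes m}$.
\end{proof}

The linear maps $V(w):=\partial_\zeta R(w,0)\colon\C^r\to T_w\Yhat\subset\C^{N+1}$ satisfy
\begin{equation}\label{eq:V}
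V(\lambda w)=\lambda^{m+1}V(w),\qquad d\pi_w\bigl(V(w)\zeta\bigr)=\beta_{[w]}(\zeta\cdot w^{\otimes m}).
\end{equation}

\subsection{Lifting velocities}
In this subsection and in Section~\ref{sec:euler}, $X$, $X_0$ and $P$ are as in Theorem~\ref{thm:main}, and $\Phi\colon P\times(X\times\C^\mu)\to Y$ is a holomorphic family. Put
\[
g(p,x):=\Phi(p,x,0),\qquad M:=\{(p,x,w)\in P\times X\times\Yhat:[w]=g(p,x)\}.
\]
A vector-valued map $\varphi$ on $M\times\C^\mu$ has \emph{weight $d$} if it is continuous, holomorphic for fixed $p$, and $\varphi(p,x,\lambda w,z)=\lambda^d\varphi(p,x,w,z)$ for $\lambda\in\C^*$. Its Taylor coefficients in $z$ then have weight $d$ too. Functions of weight $1$ which do not depend on $z$ are precisely the sections of $g^*\cO_Y(1)$ which are continuous and holomorphic in $x$.

We say that $\Phi$ is \emph{$\ell$-stationary at $p$} if $\Phi(p,\cdot,\cdot)$ agrees with $(x,z)\mapsto g(p,x)$ to order $\ell$ along $X_0\times\C^\mu$. We write $\cI^\ell$ for the ideal sheaf generated by the pullback of $\cI_{X_0}^\ell$. It is stable under differentiation in $z$, since it has local generators depending only on $x$. Dots denote derivatives in $t$.

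\begin{lemma}\label{lem:velocity}
There are maps $u_t\colon M\times\C^\mu\to\Yhat$ of weight $1$ and $\xi_t\colon M\times\C^\mu\to\C^r$ of weight $-m$, continuous jointly with $t\in[0,1]$, such that
\begin{equation}\label{eq:ode}
u_0=w,\qquad [u_t]=\Phi(p,x,tz),\qquad \dot u_t=V(u_t)\,\xi_t.
\end{equation}
If $\Phi(p,x,\cdot)$ is constant, then $\xi_t(p,x,\cdot,\cdot)=0$. If $\Phi$ is $\ell$-stationary at $p$, then $\xi_t(p,\cdot)$ has components in $\cI^\ell$.
\end{lemma}

\begin{proof}
The right inverses of the maps $\beta_y$ form a holomorphic bundle of affine spaces over $Y$. It has a continuous section by a partition of unity, so $\Phi$ lifts to it continuously. Theorem~\ref{thm:oka}, with $P_0$, $S_0$ and $C$ empty, gives a holomorphic family of right inverses $\rho(p,x,z)$ of $\beta_{\Phi(p,x,z)}$. Put
\[
y_t:=\Phi(p,x,tz),\qquad e_t:=\rho(p,x,tz)\,\dot y_t\in E_{y_t}.
\]
Any lift $u_t$ of $y_t$ to $\Yhat$ determines $\xi_t$ by $e_t=\xi_t\cdot u_t^{\otimes m}$. We show that exactly one lift satisfies \eqref{eq:ode}.

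Near a given point of $M\times\C^\mu$, divide $[0,1]$ into finitely many intervals, on each of which $y_t$ stays in one standard affine chart of $\PP^N$. On such an interval, let $\eta_t$ be the lift of $y_t$ whose corresponding coordinate is $1$, and write $e_t=\zeta_t\cdot\eta_t^{\otimes m}$. By \eqref{eq:V}, both $V(\eta_t)\zeta_t$ and $\dot\eta_t$ project to $\dot y_t$. Hence
\[
V(\eta_t)\zeta_t-\dot\eta_t=c_t\eta_t
\]
for a scalar function $c_t$, continuous in all variables and holomorphic in $(x,z)$. If $u_t=\lambda_t\eta_t$, then $\xi_t=\lambda_t^{-m}\zeta_t$ and $V(u_t)\xi_t=\lambda_tV(\eta_t)\zeta_t$. The differential equation therefore reads $\dot\lambda_t=c_t\lambda_t$, and its solution is
\[
\lambda_t=\lambda_{t_0}\exp\int_{t_0}^tc_{t'}\,dt'.
\]
Applied on successive intervals, starting from $u_0=w$, this formula gives existence, uniqueness, the stated regularity and the weights.

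Finally, $\xi_t$ is the image of $\dot y_t=\sum_jz_j(\partial\Phi/\partial z_j)(p,x,tz)$ under a linear map depending holomorphically on $(x,w,z)$. The derivatives $\partial\Phi/\partial z_j$ vanish if $\Phi(p,x,\cdot)$ is constant. In local coordinates they lie in $\cI^\ell$ if $\Phi$ is $\ell$-stationary at $p$. This proves the last two assertions.
\end{proof}

\section{Polynomial approximation}\label{sec:euler}

\begin{proposition}\label{prop:euler}
For every compact set $C\subset X\times\C^\mu$ and $\epsilon>0$ there is a homotopy of holomorphic families $H_\theta\colon P\times(X\times\C^\mu)\to Y$ $(0\le\theta\le1)$ with $H_0=\Phi$ and the following properties.
\begin{enumerate}[(a)]
\item $H_1=\bigl[\sum_{|\alpha|\le k}c_\alpha(p,x)z^\alpha\bigr]$ for some $k$, where the sum has no zeros and each $c_\alpha$ is an $(N+1)$-tuple of continuous sections of $g^*\cO_Y(1)$, holomorphic in $x$.
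\item If $\Phi(p,x,\cdot)$ is constant, then $H_\theta(p,x,\cdot)=\Phi(p,x,\cdot)$ for all $\theta$.
\item If $\Phi$ is $\ell$-stationary at $p$, then $H_1(p,\cdot,\cdot)$ agrees with $\Phi(p,\cdot,\cdot)$ to order $\ell$ along $X_0\times\C^\mu$.
\item $\sup_{P\times C}\dist(H_\theta,\Phi)<\epsilon$ for all $\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the formula.} Take $u_t$ and $\xi_t$ from Lemma~\ref{lem:velocity}. For $n\ge1$ let $\xi_t^{(n)}$ be the Taylor polynomial of degree $n$ of $\xi_t$ at $z=0$. Put $\delta:=\theta/n$ and $t_j:=1-\theta+j\delta$, and define
\begin{equation}\label{eq:euler}
v_0:=u_{1-\theta},\qquad v_{j+1}:=R\bigl(v_j,\,\delta\,\xi^{(n)}_{t_j}\bigr)\quad(0\le j<n),\qquad H_\theta:=[v_n].
\end{equation}
By Lemma~\ref{lem:cone}, every $v_j$ is a map $M\times\C^\mu\to\Yhat$ of weight $1$, continuous jointly with $\theta$. Hence $H_\theta$ does not depend on $w$ and is a homotopy of holomorphic families. For $\theta=0$ we have $\delta=0$ and $v_n=u_1$, so $H_0=\Phi$.

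\emph{Step 2: properties \textup{(a)--(c)}.} The components of $R$ are polynomials in $\zeta$ whose coefficients are regular functions on $\Yhat$. The same is true of the $n$-fold composite
\[
(w,\zeta_0,\dots,\zeta_{n-1})\longmapsto R\bigl(\cdots R(R(w,\zeta_0),\zeta_1)\cdots,\zeta_{n-1}\bigr),
\]
since it is a morphism $\Yhat\times\C^{rn}\to\Yhat$. For $\theta=1$ we have $v_0=w$, so $v_n$ is this composite evaluated at $\zeta_j=\delta\xi_{t_j}^{(n)}$. Thus $v_n$ is a polynomial in $z$ of bounded degree. It has no zeros, and its coefficients have weight $1$. This is (a).

In the situation of (b), $\xi_t$ and $\xi_t^{(n)}$ vanish over $(p,x)$, so $v_n=u_{1-\theta}=w$ there. In the situation of (c), $\xi_t^{(n)}(p,\cdot)$ has components in $\cI^\ell$, because $\xi_t(p,\cdot)$ does. Since $R(v,0)=v$, so do all $v_{j+1}-v_j$. For $\theta=1$ we obtain $v_n\equiv w$ modulo $\cI^\ell$. Hence $H_1$, like $\Phi$, agrees with $g$ to order $\ell$, which is (c).

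\emph{Step 3: convergence.} We prove (d) for large $n$. It suffices to work on the compact set
\[
Q:=\{(p,x,w,z)\in M\times\C^\mu:|w|=1,\ (x,z)\in C\}.
\]
By the Cauchy estimates, $\xi_t^{(n)}\to\xi_t$ uniformly on $[0,1]\times Q$. Choose a compact set $A\subset\Yhat$ whose interior contains all values of $u_t$ on $[0,1]\times Q$. The map $V$ is smooth on the submanifold $\Yhat$, hence bounded and Lipschitz on $A$. If $v_j\in A$, then Taylor's formula for $R$ and the uniform continuity of $\dot u_t=V(u_t)\xi_t$ give
\begin{align*}
v_{j+1}&=v_j+\delta\,V(v_j)\,\xi^{(n)}_{t_j}+O(\delta^2),\\
u_{t_{j+1}}&=u_{t_j}+\delta\,V(u_{t_j})\,\xi_{t_j}+\delta\,o(1)
\end{align*}
as $n\to\infty$, uniformly in $j$, $\theta$ and the point of $Q$. Subtracting, we find a constant $c$ and numbers $\epsilon_n\to0$ such that $d_j:=|v_j-u_{t_j}|$ satisfies
\[
d_0=0,\qquad d_{j+1}\le(1+c\delta)\,d_j+\delta\epsilon_n\quad\text{if }v_j\in A.
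\]
Since $j\delta\le1$, it follows that $d_j\le j\delta(1+c\delta)^j\epsilon_n\le e^c\epsilon_n$ as long as $v_0,\dots,v_{j-1}\in A$. For large $n$ this bound forces $v_j\in A$, so by induction it holds for all $j\le n$. Thus $v_n\to u_1$ uniformly on $Q$ and in $\theta$. As $[u_1]=\Phi$, this proves (d).
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $L_j$, $\sigma_j$, $\tau_j$, $\sigma$, $\gamma$ and $C$ from Lemma~\ref{lem:variables}, and put $L:=L_1\otimes\dots\otimes L_\mu\in G$. These choices do not involve $\epsilon$.

\emph{Step 1: the homotopy.} The map $\Phi_0(p,x,z):=f_0(p,x)$ is a holomorphic family for $(x,z)$ in the neighborhood $U\times\C^\mu$ of $C$. Apply Theorem~\ref{thm:oka} to it with $Z=Y$, $S=X\times\C^\mu$ and $S_0=X_0\times\C^\mu$. We obtain a homotopy $\Phi_t$, within $\epsilon/2$ of $\Phi_0$ on $P\times C$, to a holomorphic family $\Phi:=\Phi_1$. Apply Proposition~\ref{prop:euler} to $\Phi$, $C$ and $\epsilon/2$. For $(p,x)\in P\times X_\sigma$ put
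\[
f_t(p,x):=\begin{cases}\Phi_{2t}(p,\gamma(x)),&0\le t\le1/2,\\ H_{2t-1}(p,\gamma(x)),&1/2\le t\le1.\end{cases}
\]
This homotopy starts at $f_0$, and (i) holds because $\gamma(K)\subset C$. If $p\in P_0$ or $x\in X_0$, then $\Phi_t(p,x,z)=f_0(p,x)$ for all $t$ and $z$. Together with Proposition~\ref{prop:euler}(b), this gives (ii).

\emph{Step 2: clearing denominators.} With $c_\alpha$ and $k$ as in Proposition~\ref{prop:euler}(a), define
\[
\widetilde F:=\sum_{|\alpha|\le k}c_\alpha\prod_{j=1}^\mu\tau_j^{\alpha_j}\sigma_j^{k-\alpha_j}.
\]
This is a tuple of sections of $g^*\cO_Y(1)\otimes\pr_X^*L^{\otimes k}$ on all of $P\times X$, continuous and holomorphic in $x$. On $P\times X_\sigma$ it equals $\sigma^k\sum_\alpha c_\alpha\prod_j(\tau_j/\sigma_j)^{\alpha_j}$. Hence it has no zeros there, and $[\widetilde F]=f_1$ there. Since $X_\sigma$ meets every irreducible component of $X$, no $\widetilde F(p,\cdot)$ is identically zero on a component. Since $X_\sigma$ is dense and $Y$ is closed, $[\widetilde F]\in Y$ off the zeros of $\widetilde F$. Thus $F:=[\widetilde F]$ is the required family of meromorphic maps.

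\emph{Step 3: jets.} Under the additional hypotheses, the last part of Theorem~\ref{thm:oka} lets us choose $\Phi$ so that every $\Phi(p,\cdot,\cdot)$ agrees with $\Phi_0(p,\cdot,\cdot)$ to order $\ell$ along $X_0\times\C^\mu$. As $\Phi_0$ does not depend on $z$, the family $\Phi$ is then $\ell$-stationary at every $p$. By Proposition~\ref{prop:euler}(c), $H_1(p,\cdot,\cdot)$ also agrees with $\Phi_0(p,\cdot,\cdot)$ to order $\ell$ along $X_0\times\C^\mu$. Composing with $\gamma$ gives (iii).
\end{proof}

\end{document}
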